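\documentclass[10pt,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\DeclareMathOperator*{\opt}{opt}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title{The Capacity of Noisy Constrained Channels\\ Is EXPSPACE-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The capacity of a noiseless constrained channel is the logarithm of an eigenvalue, and it can still be found by dynamic programming when a remote charger controls the constraint. It has been open whether comparable characterizations exist in the presence of noise. We show that in general they do not. For one fixed memoryless channel with three inputs and two outputs, computing the capacity under an irreducible finite-state input constraint to a given number of bits is EXPSPACE-complete. In particular, with no complexity assumption, it cannot be done in polynomial time or polynomial space. The hardness persists when only the charger's energy budget varies: we construct a single controlled constrained system whose capacity-cost function is EXPSPACE-hard to approximate. This function has no finite-letter characterization. Unless $\mathrm{EXP}=\mathrm{EXPSPACE}$, no Markov decision process formulation computes it in time polynomial in the inverse accuracy. We also show that the exact value of a noisy constrained capacity is undecidable. The proofs embed an interactive proof in the maximization of mutual information. The input distribution plays the prover, and the channel noise tosses the verifier's coins.
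\end{abstract}

\section{Introduction}

Many transmitters cannot send arbitrary sequences. A recording head must respect runlength limits, and a sensor must not overdraw its battery. Such restrictions are described by a labeled graph whose paths are the permitted inputs. When the channel is noiseless, Shannon showed that the capacity is the logarithm of the largest eigenvalue of this graph~\cite{Shannon}.

Shaviv, \"Ozg\"ur and Permuter~\cite{SOP} studied a transmitter whose battery is filled by a remote charger. A charger without side information selects, at a cost, the graph that applies in each time slot. They called the resulting framework \emph{controlled constrained coding}, and they expressed its noiseless capacity through a Markov decision process (MDP) with a finite-dimensional state. They left open whether single-letter expressions or MDP formulations exist for noisy channels. Even without a charger, the capacity of a noisy constrained channel has been pursued since the 1980s~\cite{ZW}. The general method that guarantees accuracy $\epsilon$ is still to optimize over blocks of length of order $1/\epsilon$, which takes time exponential in $1/\epsilon$.

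This paper determines the complexity of the problem. We show that approximating the capacity of a noisy constrained channel is complete for exponential space (Section~\ref{sec:results}). The lower bound holds for one fixed channel, which passes $0$ and $1$ unchanged and turns a third input into a fair coin. It also holds for one fixed controlled system, when the only parameter is the average cost constraint. Hence neither kind of characterization asked for in~\cite{SOP} exists for general controlled constrained systems. For finite-letter expressions this is unconditional. For MDPs it rests on the assumption $\mathrm{EXP}\ne\mathrm{EXPSPACE}$.

The idea is as follows. Over our channel, an input word with two noisy symbols produces a uniformly random corner of a square in the hypercube. Capacity meets the obvious counting bound exactly when some mixture of the permitted squares is uniform. A finite-state constraint can make these squares describe the moves of a machine, and uniformity then expresses conservation of flow among its configurations. The obstacle is that entropy is an average, so one computation among exponentially many outputs has no visible effect. We overcome this with a verifier whose memory, apart from a few counters, is a uniformly random string (Section~\ref{sec:verifiers}). Its runs occupy an inverse polynomial fraction of all outputs, so its verdict is visible in the capacity of a block (Section~\ref{sec:block}). Sections~\ref{sec:constrained} and~\ref{sec:charger} assemble the blocks into constrained and controlled systems.

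Our graphs are general constraint graphs. We do not show that a single battery can generate them, and the results do not exclude formulas for particular constraints.

\paragraph*{Related Work}
Lower bounds on the capacity of channels with memory are usually obtained by optimizing Markov inputs~\cite{VKAL,ChenSiegel,Han}, and upper bounds by duality~\cite{Huleihel}. Convergent bounds for energy harvesting models appear in~\cite{MaoHassibi,BEHC}. With feedback, the capacity of a unifilar channel is the value of an MDP~\cite{Trapdoor}, and this has given exact formulas for constrained channels~\cite{SPK}. K\"orner proposed judging capacity characterizations by the cost of evaluating them~\cite{Korner}, and we follow this view.

The closest negative result is that of Elkouss and P\'erez-Garc\'ia~\cite{EPG}, who showed that the capacity of general finite-state channels is uncomputable. Agarwal~\cite{Agarwal} deduced that certain finite-letter formulas cannot exist for those channels. These results use probabilistic automata whose memory does not fade. They do not apply to an irreducible constraint on a memoryless channel, whose capacity is computable. NP-hardness is known for noiseless problems related to the joint spectral radius~\cite{TB,BJP}.

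Several of our tools are borrowed. The protocol is that of Lund, Fortnow, Karloff and Nisan~\cite{LFKN} and Shamir~\cite{Shamir}, in Shen's form~\cite{Shen}. Shamir already observed that logarithmic work space suffices for a verifier that can reread its coins. Splitting a node in two to turn a flow into a matching is classical~\cite{FF}. Encoding an instance in the length of a fixed one-dimensional system follows Gottesman and Irani~\cite{GI}. Running a multiplicative update in small space is the method of~\cite{JJUW}. The new step is the reduction from interactive proofs to channel capacity.

\section{System Model}

Logarithms are to base 2. We write $x^L=(x_1,\ldots,x_L)$, and $D(\cdot\|\cdot)$ for relative entropy. EXP and EXPSPACE are the classes of problems solvable in time and in space $2^{\mathrm{poly}}$, respectively. Reductions run in polynomial time, and rational numbers are written in binary.

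The physical channel is a discrete memoryless channel $W(y|x)$ with rational entries. All our lower bounds use the channel $W_*$ with $\mathcal X=\{0,1,*\}$, $\mathcal Y=\{0,1\}$, and
\[
W_*(0|0)=W_*(1|1)=1,\quad W_*(0|*)=W_*(1|*)=\tfrac12 .
\]

\subsubsection{Constrained Systems}
A constrained system is a finite directed graph $G$ with edges labeled by $\mathcal X$. We assume that $G$ is strongly connected (irreducible) and that the edges leaving any state have distinct labels. Let $K_L$ be the maximum of $I(X^L;Y^L)$ over distributions on the label sequences of paths of length $L$. This sequence is subadditive, and the capacity is
\[
C(G,W)=\lim_{L\to\infty}K_L/L .
\]

\subsubsection{Controlled Constrained Systems}
Following~\cite[Sec.~V-C]{SOP}, such a system consists of labeled graphs $G_e$, indexed by costs $e\ge0$, with a common set of states and an initial state. The charger fixes a schedule $e^L$ in advance. An input is admissible if it labels a walk from the initial state whose $t$th edge lies in $G_{e_t}$. Under an average cost constraint $\Gamma$, the capacity is
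\[
C(\Gamma)=\limsup_{L\to\infty}\frac1L\max I(X^L;Y^L).
\]
The maximum is over schedules with $\sum_te_t\le L\Gamma$ and over distributions on admissible inputs. This is the generic charger expression of~\cite[Theorem~1]{SOP}.

\begin{definition}\label{def:letter}
A \emph{finite-letter characterization} of $C(\Gamma)$ is an identity
\[
C(\Gamma)=\opt_{p_1}\cdots\opt_{p_j}F(p_1,\ldots,p_j,\Gamma),\qquad 0<\Gamma\le1,
\]
where each $\opt$ is a maximum or minimum over a probability simplex of fixed dimension. The function $F$ is H\"older continuous in $p_1,\ldots,p_j$, with a fixed exponent and a constant polynomial in $1/\Gamma$. At rational points it can be evaluated to $b$ bits in space polynomial in $b$ and the length of its arguments.
\end{definition}

This allows entropies and mutual informations of any fixed number of letters and of auxiliary variables with bounded alphabets. A cost constraint can enter through a Lagrange multiplier of size $O(1/\Gamma)$.

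We will use three standard facts about sets of input words~\cite{CT}. Capacities add when sets are used in parallel. For a union of sets with disjoint outputs, the quantities $2^{\text{capacity}}$ add. The capacity of any union of $J$ sets exceeds the largest of their capacities by at most $\log J$.

\section{Complexity of Capacity}\label{sec:results}

To \emph{approximate} a capacity $C$ is to solve the following problem. Given rationals $\theta$ and $\epsilon>0$ such that either $C\ge\theta$ or $C\le\theta-\epsilon$, decide which holds.

\begin{theorem}\label{thm:main}
Approximating $C(G,W)$ is EXPSPACE-complete. More precisely:
\begin{enumerate}
\item[(i)] $C(G,W)$ can be computed to within $\epsilon$ in space polynomial in $1/\epsilon$ and the size of $(G,W)$.
\item[(ii)] The problem with input $(G,\theta,\epsilon)$ and $W=W_*$ is EXPSPACE-hard.
\end{enumerate}
\end{theorem}

Part (i) is proved in Appendix~\ref{app:upper}, and part (ii) in Section~\ref{sec:constrained}. By the space hierarchy theorem~\cite{AB}, there is $c>0$ such that every algorithm for the problem uses space at least $2^{s^c}$ on infinitely many inputs, where $s$ is the input length. For a noiseless channel the problem takes polynomial time.

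\begin{remark}
Replacing each forbidden symbol by a permitted one turns $(G,W_*)$ into an unconstrained unifilar finite-state channel with the same capacity. The lower bound therefore also holds for unifilar channels with three inputs and two outputs, used without feedback.
\end{remark}

The next theorem shows that the difficulty does not come from the size of the graph.

\begin{theorem}\label{thm:fixed}
There is a controlled constrained system with two graphs $G_0,G_1$ such that, over $W_*$, approximating $C(\Gamma)$ with input $(\Gamma,\theta,\epsilon)$ is EXPSPACE-hard.
\end{theorem}

\begin{corollary}\label{cor}
For this system, consider algorithms that compute $C(\Gamma)$ to within $\epsilon$, where $\epsilon\le\Gamma$ are reciprocals of positive integers.
\begin{enumerate}
\item[(a)] There is $c>0$ such that every such algorithm uses space at least $\epsilon^{-c}$ on infinitely many inputs.
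\item[(b)] $C(\Gamma)$ has no finite-letter characterization.
\item[(c)] No such algorithm runs in time polynomial in $1/\epsilon$, unless $\mathrm{EXP}=\mathrm{EXPSPACE}$.
\end{enumerate}
\end{corollary}

Part (c) is the obstruction to MDP formulations. Consider an MDP with finite-dimensional state and action spaces and efficiently computable data. Suppose that a grid of polynomial size and polynomially many steps of value iteration give accuracy $\epsilon$. This is a polynomial-time algorithm, so by (c) no such MDP represents $C(\Gamma)$, unless $\mathrm{EXP}=\mathrm{EXPSPACE}$.

Finally, there is no exact algorithm of any complexity.

\begin{theorem}\label{thm:undec}
Given $G$ and a real algebraic number $\alpha$, it is undecidable whether $C(G,W_*)=\log\alpha$.
\end{theorem}

\section{Verifiers}\label{sec:verifiers}

We first describe the machines that the channel will simulate.

\begin{definition}
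A \emph{verifier} has $k\ge3$ counters and control states $q\in\F_2^r$, $r\ge1$, with a distinguished nonzero vector $\kappa\in\F_2^r$. At \emph{size} $n\ge1$, a configuration is
\[
s=(q,c,\omega),\qquad c\in\{0,\ldots,n\}^k,\quad\omega\in\{0,1\}^n.
\]
We call $\omega$ the tape and $c_1$ the head position. The verifier observes $q$, which counters equal $0$, which equal $n$, and the bit $\omega_{c_1}$ if $c_1>0$. For each observation, a table independent of $n$ lists a possibly empty set of allowed moves, of three kinds.
\begin{itemize}
\item A \emph{control move} replaces $q$ by a specified $q'$.
\item A \emph{counter move} changes one counter by $\pm1$, within its range, and replaces $q$ by $q+\kappa$.
\item A \emph{coin move} requires $c_1>0$. It overwrites $\omega_{c_1}$ with a fair coin and replaces $q$ by a specified $q'$. Whether it is allowed does not depend on the old value of $\omega_{c_1}$.
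\end{itemize}
A \emph{start configuration} has $q=0$, $c=0$, and any tape.
\end{definition}

The form of the counter moves is no restriction. An instruction that changes a counter and jumps to an arbitrary state can be executed in three moves, through its own pair of states $p$ and $p+\kappa$.

A \emph{prover} chooses among the allowed moves, knowing the whole past. A run \emph{succeeds} if it reaches a start configuration after one or more moves. When $c_1>0$, we write $\bar s$ for $s$ with the bit $\omega_{c_1}$ flipped.

\begin{definition}\label{def:good}
Size $n$ is \emph{bad} if, from every start configuration, every prover succeeds with probability at most $1/2$.

Size $n$ is \emph{good} if for every tape $\omega$ there is a cycle $\gamma(\omega)$ of allowed moves with the following properties.
\begin{enumerate}
\item Its configurations are distinct, all have tape $\omega$, and include the start configuration with that tape. In particular, each coin on the cycle reproduces the bit it overwrites.
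\item If a cycle makes a coin move from $s$, then the cycle belonging to the tape of $\bar s$ makes the same move from $\bar s$.
\end{enumerate}
\end{definition}

Fix a language $\mathcal L$ that is decidable in space $2^{|\xi|}$ on input $\xi$, is EXPSPACE-hard, and is not decidable in space $O(2^{|\xi|/2})$. Such a language exists. Take the marked union of a suitably padded complete language and a language given by the space hierarchy theorem.

\begin{lemma}\label{lem:protocol}
There is a polynomial-time computable integer $N=N(\xi)$, with $\max\{2,2^{|\xi|}\}\le N\le2^{O(|\xi|+1)}$, such that the following hold.
\begin{enumerate}
\item[(a)] For one fixed verifier $M$, size $N$ is good if $\xi\in\mathcal L$ and bad if $\xi\notin\mathcal L$.
\item[(b)] From $\xi$ one can construct in polynomial time a verifier $M_\xi$ with the same number of counters as $M$. For $M_\xi$, size $N$ is good if $\xi\in\mathcal L$ and bad if $\xi\notin\mathcal L$, and every other size is good.
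\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:protocol}. The cycle $\gamma(\omega)$ is the run of the honest prover when the coins come out as $\omega$.

\section{The Block Channel}\label{sec:block}

A small example shows the mechanism. The inputs $*0$ and $1*$ together reach the three outputs $00,10,11$. Every mixture gives $10$ probability $1/2$, so the output cannot be uniform. If the input $*1$ is added, the uniform distribution on all four outputs becomes attainable. We now build a set of inputs for which uniformity depends on the verdict of a verifier.

\subsection{Frames}

Fix a verifier, and put $h=2^{r+1}$ and $w=k+2$. A \emph{frame} of size $n$ is a binary word made of an arbitrary header of $h$ bits followed by $n$ cells of $w$ bits. The $j$th cell is
\[
\big(1,\ \omega_j,\ 1\{j\le c_1\},\ \ldots,\ 1\{j\le c_k\}\big)
\]
for some tape $\omega$ and counter values $c$. Thus each counter is written in unary along its own track. The set $V_n$ of frames has
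\[
|V_n|=2^{h+n}(n+1)^k.
\]

The control state is encoded as a checksum, so that flipping a single bit can change it. Give each position a \emph{weight} in $\F_2^r\times\F_2$. The $h$ header positions receive the $h$ distinct weights. Every counter bit receives $(\kappa,1)$, and all other positions receive $0$. The header position of weight $0$ is called the \emph{spare} position.

If the weights of the ones in a frame sum to $(q,f)$, we place the frame in the class $V(s,f)$, where $s=(q,c,\omega)$. These classes partition $V_n$. They have equal size, because the header weights span the whole space. One may think of $f=0$ as leaving $s$ and of $f=1$ as entering $s$.

\subsection{Legal Blocks}

A \emph{legal block} is obtained from a frame $y\in V(s,0)$, with $s=(q,c,\omega)$, by replacing two of its bits with stars in one of the following ways.
\begin{enumerate}
\item \emph{Rest}, permitted when $s$ is not a start configuration: star the header position of weight $(0,1)$ and the spare position.
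\item \emph{An allowed control move to $q'$}: star the header position of weight $(q+q',1)$ and the spare position.
\item \emph{An allowed counter move}: star the counter bit that the move changes and the spare position.
\item \emph{An allowed coin move to $q'$}: star the header position of weight $(q+q',1)$ and the tape bit $\omega_{c_1}$.
\end{enumerate}

Each legal block has four equiprobable outputs, all in $V_n$. Table~\ref{tab} lists their classes. There $s'$ is the result of the move, and for a coin move $s'=(q',c,\omega)$. If $y$ is uniform on $V(s,0)$, then the output is uniform within each listed class. Indeed, flipping any given subset of the two starred positions maps $V(s,0)$ bijectively onto one of these classes.

\begin{table}[t]
\renewcommand{\arraystretch}{1.3}
\caption{Output Classes of a Legal Block}\label{tab}
\centering
\begin{tabular}{|l|l|}
\hline
block & classes, all equally likely\\
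\hline
rest & $V(s,0),\ V(s,1)$\\
\hline
control or counter move & $V(s,0),\ V(s',1)$\\
\hline
coin move & $V(s,0),\ V(\bar s,0),\ V(s',1),\ V(\bar s',1)$\\
\hline
\end{tabular}
\end{table}

\begin{lemma}\label{lem:dfa}
For fixed $k$, the legal blocks of all sizes are the words accepted by a deterministic finite automaton that can be constructed in time polynomial in $h$.
\end{lemma}

\begin{proof}
The automaton stores its position within the header or the current cell, the sum of the weights of the ones read so far, and the positions of the header stars. It rejects if there are more than two stars, or if a cell does not begin with $1$. It also stores the following bounded amount of information.
\begin{itemize}
\item For each counter track, whether it has the form $1^a0^b$ or $1^a{*}0^b$ so far, and whether $a=0$ and whether $b=0$.
\item The number of starred tape bits.
\item The tape symbols in the last cell where the first track has a $1$, and in the cell where that track has a star, if these cells exist.
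\end{itemize}
For each way of filling the two stars, these data determine the checksum and the verifier's observation. They also show which bits are starred, relative to the head and the counters. Hence they determine whether the block is legal.
\end{proof}

We delete all states of this automaton that lie on no accepting path.

\subsection{Capacity of a Block}

Let $\Lambda_n$ be the capacity of the set of legal blocks of size $n$ over $W_*$. Define
\begin{align}
\Lambda_n^+&=\log|V_n|-2=h-2+n+k\log(n+1),\label{eq:plus}\\
\sigma_n&=2^{-r}(n+1)^{-k},\qquad\eta_n=\sigma_n^2/32.\nonumber
\end{align}
Here $\sigma_n$ is the fraction of configurations that are start configurations. It is only polynomially small in $n$, because the tape of a start configuration is arbitrary.

\begin{lemma}\label{lem:block}
For every $n$ we have $\Lambda_n\le\Lambda_n^+$. If size $n$ is good, then $\Lambda_n=\Lambda_n^+$. If size $n$ is bad, then $\Lambda_n\le\Lambda_n^+-\eta_n$.
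\end{lemma}

\begin{proof}
Every legal block has output entropy $2$. Let $Q$ be the output distribution induced by an input distribution, and let $U$ be uniform on $V_n$. Then
\begin{equation}\label{eq:info}
I(X;Y)=\Lambda_n^+-D(Q\|U),
\end{equation}
which proves the first claim.

Suppose that $n$ is good. Give unit mass to each move of each cycle $\gamma(\omega)$. Give unit mass also to resting at each configuration that lies on no cycle. This is permitted, since every start configuration lies on a cycle. In each case, spread the mass evenly over the frames $y\in V(s,0)$ from which the block is made.

By Table~\ref{tab}, a control or counter move sends mass $1/2$ to each of $V(s,0)$ and $V(s',1)$. Coin moves come in pairs, from $s$ and from $\bar s$. Such a pair sends mass $1/2$ to each of $V(s,0)$, $V(\bar s,0)$, $V(s',1)$ and $V(\bar s',1)$.

A configuration on a cycle is left exactly once and entered exactly once, so each of its two classes receives mass $1/2$. The two classes of any other configuration receive mass $1/2$ each from resting. The output is uniform within each class, so after normalization $Q=U$.

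Now suppose that $n$ is bad. Let $v(s)$ be the supremum, over provers, of the probability that a run from $s$ succeeds. Put $\hat v(s)=1$ if $s$ is a start configuration, and $\hat v(s)=v(s)$ otherwise. For any move allowed at $s$, with possibly random result $S'$,
\begin{equation}\label{eq:bellman}
v(s)\ge\mathbb E[\hat v(S')].
\end{equation}
Define $\psi:V_n\to[-1,1]$ by
\[
\psi(y)=\begin{cases}-v(s),&y\in V(s,0),\\ \hat v(s),&y\in V(s,1).\end{cases}
\]

The mean of $\psi$ over the outputs of a rest block is zero. For a control or counter move, it is at most zero by \eqref{eq:bellman}. For a coin move, apply \eqref{eq:bellman} at both $s$ and $\bar s$, where the move has the same two possible results. The mean is again at most zero. Hence $\mathbb E_Q[\psi]\le0$ for every input distribution.

Under $U$, the two classes of a configuration cancel unless it is a start configuration. In that case $\hat v(s)-v(s)\ge1/2$. Thus $\mathbb E_U[\psi]\ge\sigma_n/4$, and so $\|Q-U\|_1\ge\sigma_n/4$. Pinsker's inequality gives $D(Q\|U)\ge\sigma_n^2/32$, and \eqref{eq:info} completes the proof.
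\end{proof}

\section{Constrained Systems}\label{sec:constrained}

Without a charger, the transmitter chooses the block sizes itself. We make long blocks worthwhile by following each block with a delay.

Given a verifier and an integer $d\ge1$, append $d$ zeros to every legal block. Let $G$ be the automaton of Lemma~\ref{lem:dfa}, extended by a path of $d$ zeros from its accepting states back to its initial state. An accepting state has no other outgoing $0$, since cells begin with $1$. So $G$ has distinct outgoing labels, and it is irreducible. An extended block of size $n$ has length
\[
\ell_n=A+wn,\qquad A=h+d.
\]
Define
\[
\Phi(z)=\sum_{n\ge1}2^{\Lambda_n}z^{\ell_n},\qquad
\Phi^+(z)=\sum_{n\ge1}2^{\Lambda_n^+}z^{\ell_n}.
\]

\begin{lemma}\label{lem:renewal}
$2^{-C(G,W_*)}=\sup\{z\ge0:\Phi(z)<1\}$.
\end{lemma}

\begin{proof}
Let $K_L^\circ$ be the capacity of the set of concatenations of extended blocks with total length $L$. The first bit of a cell and the appended zeros are never starred, so the output determines the block sizes. Therefore $2^{K_L^\circ}$ is the coefficient of $z^L$ in $\sum_{j\ge0}\Phi(z)^j$, with the value $0$ when the set is empty.

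Let $m$ be the number of states of $G$. Classify the paths of length $L$ by their first and last states. Each class can be extended, by a fixed prefix and a fixed suffix of length less than $m$, to closed paths at the initial state. Thus
\[
K_L^\circ\le K_L\le2\log m+\max_{L\le L'\le L+2m}K_{L'}^\circ .
\]
Hence $C(G,W_*)=\limsup_LK_L^\circ/L$. It follows that $2^{-C(G,W_*)}$ is the radius of convergence of $\sum_j\Phi(z)^j$.
\end{proof}

With $u=2z^w$, equation \eqref{eq:plus} gives
\[
\Phi^+(z)=2^{h-2}z^AS(u),\qquad S(u)=\sum_{n\ge1}(n+1)^ku^n .
\]
For $0\le u<1$, the function $S$ is rational and satisfies
\begin{equation}\label{eq:S}
\frac{u}{1-u}\le S(u)\le\frac{k!}{(1-u)^{k+1}}.
\end{equation}
So $\Phi^+(z)=1$ has a unique root $z_0$ in $(0,2^{-1/w})$. It is algebraic, and bisection finds it to $b$ bits in time polynomial in $A$ and $b$. The frames with their appended zeros form a prefix code, so Kraft's inequality gives $z_0\ge1/2$. Put $u_0=2z_0^w$ and $C^+=-\log z_0$. By Lemmas~\ref{lem:block} and~\ref{lem:renewal}, $C(G,W_*)=C^+$ when all sizes are good.

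\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Given $\xi$, use the verifier $M_\xi$, the size $N=N(\xi)$, and
\[
d=w\big(h+\lceil\log(k!\,N^{k+1})\rceil\big).
\]
Then $A$ is polynomial in $|\xi|$, and $G$ can be built in polynomial time. If $\xi\in\mathcal L$, all sizes are good and $C(G,W_*)=C^+$.

Suppose that $\xi\notin\mathcal L$. Since $S(u_0)=2^{2-h}z_0^{-A}$ and $1/2\le z_0<2^{-1/w}$,
\[
k!\,N^{k+1}\le2^{d/w-h}\le S(u_0)\le2^A .
\]
Combining this with \eqref{eq:S} gives first $1-u_0\le1/N$, so that $u_0\ge1/2$, and then
\begin{equation}\label{eq:u0}
2^{-A-1}\le1-u_0\le1/N .
\end{equation}
In particular $u_0^N\ge1/4$. As $h\ge4$, the term of size $N$ in $\Phi^+(z_0)$ is
\[
2^{h-2}z_0^A(N+1)^ku_0^N\ge2^{-A}.
\]
Size $N$ is bad, and $1-2^{-t}\ge t/2$ for $0\le t\le1$. Lemma~\ref{lem:block} therefore gives
\begin{equation}\label{eq:deficit}
\Phi(z_0)\le1-2^{-A-1}\eta_N .
\end{equation}

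Now let $z_0\le z\le z_0+2^{-A-3}/w$. On this interval $z\le1$ and $du/dz\le2w$, so $1-u\ge2^{-A-2}$ by \eqref{eq:u0}. Comparing term by term,
\[
\Phi'(z)\le(\Phi^+)'(z)\le\frac{2^{h+1}(A+w)(k+1)!}{(1-u)^{k+2}}\le2^{aA},
\]
where $a\ge2$ is an integer depending only on $k$.

Take $\delta=2^{-(a+1)A-3}\eta_N/w$. Then $z_0+\delta$ lies in the interval, and \eqref{eq:deficit} gives $\Phi(z_0+\delta)<1$. By Lemma~\ref{lem:renewal},
\[
C(G,W_*)\le-\log(z_0+\delta)\le C^+-\delta .
\]
The number $\log(1/\delta)$ is polynomial in $|\xi|$. So in polynomial time we can compute a rational $\theta\in[C^+-\delta/2,\,C^+]$ and set $\epsilon=\delta/2$. This reduces $\mathcal L$ to approximating $C(G,W_*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
It is undecidable whether a two-counter machine halts when started with empty counters~\cite{Minsky}. Given such a machine, build a verifier that simulates it for $n$ steps, using another counter as a clock. If the machine halts within that time, the verifier enters a state with no moves. Otherwise it clears its counters and returns to the start state.

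Size $n$ is bad in the first case. In the second case it is good, since the run is deterministic, tosses no coins, and cannot repeat a configuration before it returns.

Take $d=1$ and $\alpha=1/z_0$. If the machine never halts, then $C(G,W_*)=\log\alpha$. If it halts, then $\Phi(z_0)<1$. Since $u_0<1$, the series $\Phi$ is continuous at $z_0$, and Lemma~\ref{lem:renewal} gives $C(G,W_*)<\log\alpha$.
\end{proof}

\section{Generic Charger}\label{sec:charger}

We now fix the verifier $M$ once and for all, so that $h$, $k$ and $w$ are constants. The cost constraint will select the block size.

Let $G_0$ be the automaton of Lemma~\ref{lem:dfa}. Let $G_1$ have the same states, with one edge labeled $0$ from each accepting state to the initial state. Thus the charger pays one unit to end a block, and a block of size $n$ occupies $\ell_n=h+wn+1$ slots.

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
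Given $\xi$, put $N=N(\xi)$ and $\Gamma=1/\ell_N$. If $\xi\in\mathcal L$, the schedule that ends a block every $\ell_N$ slots gives
\begin{equation}\label{eq:yes}
C(\Gamma)\ge\Gamma\Lambda_N=\Gamma\Lambda_N^+ .
\end{equation}

Suppose that $\xi\notin\mathcal L$. We compare $\Lambda_n$ with the tangent to the concave function $n\mapsto\Lambda_n^+$ at $N$. Its slope is
\[
\lambda=1+\frac{k}{(N+1)\ln2}.
\]
For $n\ne N$, put $t=(n-N)/(N+1)$. Then
\begin{align*}
\Lambda_N^++\lambda(n-N)-\Lambda_n^+&=\frac{k}{\ln2}\big(t-\ln(1+t)\big)\\
&\ge\frac1{6(N+1)^2}\ge\eta_N .
\end{align*}
Here we used $|t|\ge1/(N+1)$, the bound $t-\ln(1+t)\ge t^2/6$ for $-1<t\le1$, and monotonicity for $t\ge0$.

For $n=N$, Lemma~\ref{lem:block} supplies the same gap $\eta_N$. Since $n-N=(\ell_n-\ell_N)/w$, we obtain for all $n\ge1$
\begin{equation}\label{eq:tangent}
\Lambda_n\le\frac\lambda w\ell_n+B,\qquad
B=\Lambda_N^+-\eta_N-\frac\lambda w\ell_N .
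\end{equation}
We have $B=k\log N+O(1)$. So $B\ge0$ for all but finitely many $\xi$, and the exceptions can be wired into the reduction.

Consider a schedule of length $L$ that admits some input. It divides time into at most $L\Gamma$ complete blocks and one unfinished block, of length $L'$ say. The unfinished block begins $n'\le L'/w+1$ cells, and its output is a prefix of a frame of size $\max\{n',1\}$. By \eqref{eq:plus} and $\lambda>1$, it carries at most $\lambda L'/w+O(1)$ bits, where the constant does not depend on $L$.

Summing \eqref{eq:tangent} over the complete blocks gives
\[
I(X^L;Y^L)\le\frac\lambda wL+L\Gamma B+O(1).
\]
Therefore
\begin{equation}\label{eq:no}
C(\Gamma)\le\frac\lambda w+\Gamma B=\Gamma(\Lambda_N^+-\eta_N).
\end{equation}

Set $\epsilon=\Gamma\eta_N/2$, and choose a rational $\theta\in[\Gamma\Lambda_N^+-\epsilon,\,\Gamma\Lambda_N^+]$. These numbers can be computed in time polynomial in $|\xi|$. By \eqref{eq:yes} and \eqref{eq:no}, they give the required reduction.
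\end{proof}

The bounds \eqref{eq:yes} and \eqref{eq:no} also hold for the operational capacity. The first follows by coding over independent blocks, and the second from Fano's inequality.

\begin{proof}[Proof of Corollary~\ref{cor}]
In the reduction above, $1/\Gamma$ and $1/\epsilon$ are integers of size $2^{O(|\xi|)}$. Knowing $C(\Gamma)$ to within $\epsilon/3$ decides whether $\xi\in\mathcal L$.

An algorithm using space $\epsilon^{-c}$ would thus decide $\mathcal L$ in space $2^{O(c|\xi|)}$. For small $c$ this contradicts the choice of $\mathcal L$, which proves (a).

Given a finite-letter characterization, restrict each $p_i$ to a grid of mesh $\epsilon^{O(1)}$ fine enough to change the value by at most $\epsilon/2$. Nested loops over these grids use space polynomial in $\log(1/\epsilon)$. This contradicts (a) and proves (b).

Finally, an algorithm running in time polynomial in $1/\epsilon$ would place the EXPSPACE-hard language $\mathcal L$ in EXP, which proves (c).
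\end{proof}

\section{Conclusion}

Memoryless noise changes the computation of constrained capacity from an eigenvalue problem into an EXPSPACE-complete one. For controlled constrained systems, the difficulty is already present in the capacity-cost function of a single system. A theory of noisy constrained capacity with efficient general formulas must therefore use additional structure in the constraint or in the channel.

Three questions remain. The first is whether the graphs generated by a single battery, as in~\cite{SOP}, have enough structure to escape these bounds. The second is whether Theorem~\ref{thm:main} holds for the binary erasure or binary symmetric channel. Our proof uses noiseless symbols alongside a noisy one. The third is whether the capacity of each fixed irreducible system, with no varying cost constraint, can be computed in time polynomial in $1/\epsilon$. By Theorem~\ref{thm:main}(i), a negative answer would separate P from PSPACE.

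\appendices

\section{Proof of Lemma~\ref{lem:protocol}}\label{app:protocol}

We give the protocol of~\cite{Shamir,Shen} in enough detail to check the memory restrictions. Let $\nu$ be the integer with binary expansion $1\xi$. We may assume that $\xi$ is nonempty.

\subsection{The Formula}

The language $\mathcal L$ is decidable in space at most $\nu$. The reduction of Stockmeyer and Meyer~\cite{SM} therefore gives a quantified Boolean formula
\[
\mathsf Q_1z_1\cdots\mathsf Q_\mu z_\mu\ \varphi(z_1,\ldots,z_\mu)
\]
that is true exactly when $\xi\in\mathcal L$. It has size $\nu^{O(1)}$, its matrix $\varphi$ is in conjunctive normal form, and any of its symbols can be computed from $\nu$ in space $O(\log\nu)$.

We may assume that each variable occurs at most three times in $\varphi$. To arrange this, replace the occurrences of a variable by new innermost existential variables, and link them to the original by a cycle of implications.

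Work over the field $\F_{2^\beta}$, with $\beta$ chosen below. Represent a literal by $z_i$ or $1-z_i$, and a clause by $1-\prod(1-\text{literal})$. Let $P$ be the product of the clauses. It has degree at most three in each variable and agrees with $\varphi$ on Boolean points.

For a polynomial $g$, write $g_0$ and $g_1$ for its restrictions to $z_i=0$ and $z_i=1$. Define the operators
\begin{align*}
\forall_ig&=g_0g_1,\qquad\exists_ig=1-(1-g_0)(1-g_1),\\
\mathsf L_ig&=(1-z_i)g_0+z_ig_1 .
\end{align*}
Let $O_1,\ldots,O_R$ be the sequence
\[
\mathsf Q_1,\ \mathsf L_1,\ \mathsf Q_2,\ \mathsf L_1,\mathsf L_2,\ \ldots,\ \mathsf Q_\mu,\ \mathsf L_1,\ldots,\mathsf L_\mu ,
\]
where $\mathsf Q_i$ stands for $\forall_i$ or $\exists_i$. Put $P_R=P$ and $P_{j-1}=O_jP_j$. Then $P_0\in\{0,1\}$ is the truth value of the formula, and every $P_j$ has degree at most three in each variable.

Take the least $\beta$ with $2^\beta\ge6R$. Choose a constant integer $c\ge1$ such that $R\beta\le\nu^c$ for all $\xi$, and set $N=\nu^c$.

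\subsection{The Verifier}

At size $N$, the verifier recovers $\nu$ and begins with the claim $v=1$ for the value of $P_0$. Before round $j$, it holds a claim $v$ for the value of $P_{j-1}$ at the current values of the variables. Suppose that $O_j$ acts on $z_i$. The round has three steps.
\begin{enumerate}
\item Through control moves, the prover chooses a univariate polynomial $g(z_i)$ of degree at most three.
\item The verifier checks that $O_jg$ equals $v$, evaluating at the current value of $z_i$ if $O_j=\mathsf L_i$. If the check fails, it enters a state with no moves.
\item It tosses coins onto tape cells $(j-1)\beta+1,\ldots,j\beta$, in this order. They encode the new value of $z_i$. The new claim is $v=g(z_i)$.
\end{enumerate}
After round $R$, the verifier evaluates $P$ at the current point. If the result is $v$, it clears its counters and returns to the start state. Otherwise it enters a state with no moves.

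The current value of a variable is on the tape, in the cells of the last round that acted on it. The index of that round is computable in space $O(\log\nu)$. So are the field operations, after an exhaustive search for an irreducible polynomial, and so is the final product over clauses. Apart from the tape, the verifier therefore stores $O(\log N)$ bits.

Such a work space can be simulated by a fixed number of counters bounded by $N$, using doubling and halving to access the bits~\cite{Hartmanis}. Finitely many small sizes can be handled by the control. This gives one fixed verifier $M$. It ignores every tape cell that it has not yet overwritten in the current run. Whatever the prover and the coins do, it returns to the start state or gets stuck after a bounded number of moves.

\subsection{Good and Bad Sizes}

Suppose that $\xi\notin\mathcal L$, so the initial claim is false. If the claim before round $j$ is false and $g$ passes the check, then $g$ differs from the true restriction of $P_j$. The two polynomials agree at no more than three points. Hence the next claim is false except with probability at most $3/2^\beta$. The run therefore succeeds with probability at most $3R/2^\beta\le1/2$, whatever the initial tape. So size $N$ is bad.

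Suppose that $\xi\in\mathcal L$. The honest prover always sends the true restriction of $P_j$, and it succeeds for all coin outcomes. Let $\gamma(\omega)$ be its run from the start configuration with tape $\omega$, in which each coin equals the bit already on the tape.

No configuration repeats before the return, since a repetition would permit an infinite run. The $i$th coin is tossed onto cell $i$. Until that moment, the verifier and the honest prover have consulted only cells $1,\ldots,i-1$. Hence two tapes that differ only in cell $i$ give the same moves up to and including that toss. Both conditions of Definition~\ref{def:good} hold, which proves (a).

For (b), wire the binary digits of $N$ into $O(|\xi|)$ additional control states. The verifier $M_\xi$ first builds $N$ in a counter by repeated doubling, stopping if a counter would exceed $n$. It then clears its counters. If it found $n\ne N$, it returns to its start state. If it found $n=N$, it runs $M$, with the returns of $M$ directed to the new start state. This preliminary computation is deterministic, terminates, and ignores the tape. So all sizes $n\ne N$ are good, and size $N$ behaves as it does for $M$.\qed

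\section{Proof of Theorem~\ref{thm:main}(i)}\label{app:upper}

Let $G$ have $m$ states, and assume $\epsilon\le1$. Subadditivity gives $C(G,W)\le K_L/L$.

For the other direction, classify the paths of length $L$ by their first and last states. Some class has capacity at least $K_L-2\log m$. Follow each of its paths by a fixed return path of length less than $m$. The resulting words can be concatenated freely, so
\[
C(G,W)\ge\frac{K_L-2\log m}{L+m}.
\]
For $L=\lceil2m(2+\log|\mathcal X|)/\epsilon\rceil$, the ratio $K_L/L$ is thus within $\epsilon/2$ of the capacity. Since $\epsilon L\ge4$, it suffices to compute $K_L$ to within two bits.

Let $J\le|\mathcal X|^L$ be the number of permitted input words. We run the Blahut--Arimoto iteration~\cite{Arimoto,Blahut} in logarithmic form, starting from $a_0(x)=-\log J$:
\begin{align*}
Q_t(y)&=\sum_x2^{a_t(x)}W^L(y|x),\\
g_t(x)&=D\big(W^L(\cdot|x)\,\big\|\,Q_t\big),\\
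a_{t+1}(x)&=a_t(x)+g_t(x)-\log\sum_{x'}2^{a_t(x')+g_t(x')}.
\end{align*}
Here $x$ and $x'$ range over permitted words and $y$ over $\mathcal Y^L$. By Arimoto's convergence bound~\cite{Arimoto}, the mutual information $\sum_x2^{a_T(x)}g_T(x)$ is within $(\log J)/T$ of $K_L$. So $T=\lceil L\log|\mathcal X|\rceil+1$ steps give an error of at most one bit.

We have $0\le g_t(x)\le-a_t(x)$. The normalizing term therefore lies in $[0,\log J]$, and $-(t+1)\log J\le a_t(x)\le0$. An error of at most $\delta$ in all values of $a_t$ causes an error of at most $\delta$ in $\log Q_t$ and in $g_t$, and at most $4\delta$ in $a_{t+1}$. Polynomially many bits of precision thus keep the final numerical error below one bit.

A value $a_{t+1}(x)$ is computed by nested loops over input and output words. These loops call $a_t$ as a subroutine, recomputing its values instead of storing them. The recursion has depth $T$. Each level stores a bounded number of words of length $L$ and of numbers with polynomially many bits. The total space is polynomial in $1/\epsilon$ and the size of $(G,W)$.\qed

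\end{document}
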